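\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the structure theorem\\ for regular $\Lambda$-free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Kharlampovich, Myasnikov and Serbin, a finitely presented group with a free regular
length function in an ordered abelian group $\Lambda$ is built from a free group by finitely many
HNN-extensions along length-preserving isomorphisms of maximal abelian subgroups. We prove this
without the elimination process, the Rips machine or hierarchical accessibility. The main step is a
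counting inequality for segments in a real tree. The existence of a free regular length function in
$\R^n$ follows in a few lines.
\end{abstract}

\section{Introduction}

Lyndon \cite{L} axiomatized cancellation in free groups by means of length functions. Through the
work of Chiswell and of Morgan and Shalen, length functions with values in an ordered abelian group
$\Lambda$ came to be understood as actions on $\Lambda$-trees (see \cite{MS,Ch}). Alperin and Bass
\cite{AB} asked what such an action reveals about the group. A central case is the following.

\medskip
{\bf Problem.} {\it Determine the structure of the finitely presented groups which act freely on a
$\Lambda$-tree.}
\medskip

For $\Lambda=\Z$ these are the free groups \cite{Serre}, and for $\Lambda=\R$ the answer is Rips'
theorem \cite{GLP,BF}. Bass \cite{B} treated lexicographic extensions by $\Z$, Guirardel \cite{G}
treated $\R^n$, and regular actions on $\Z^n$-trees were described in \cite{KMRS}. For arbitrary
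$\Lambda$ the main result is due to Kharlampovich, Myasnikov and Serbin
(\cite[Theorem 1]{KMS}, see also \cite{KMS2}).

\begin{theorem}\label{th:main}
Let $G$ be a finitely presented group with a free regular length function $l:G\to\Lambda$. Then
there is a finite series
$$G_1<G_2<\cdots<G_n=G$$
such that
\begin{enumerate}
\item $G_1$ is free of finite rank,
\item $G_{i+1}$ is an HNN-extension of $G_i$, the associated subgroups are finitely generated maximal
abelian subgroups of $G_i$, and the associated isomorphism preserves $l$.
\end{enumerate}
\end{theorem}

We give a new proof of this theorem. It also yields \cite[Theorem 3]{KMS}.

\begin{theorem}\label{th:Rn}
Such a group $G$ has a free regular length function in a lexicographically ordered $\R^m$.
\end{theorem}

The embedding theorem of \cite{KMS}, which concerns non-regular length functions, is a separate
result. It is neither used nor reproved here.

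The proof in \cite{KMS} runs a Makanin--Razborov elimination process on generalized equations over
infinite words and analyses each way in which it can go on forever. For termination it relies on
hierarchical accessibility \cite{DP}, in whose proof an error was later found \cite{LT}.

Our proof involves no infinite process. We pass to the real tree of the largest lengths and encode
the relations of $G$ in a $2$-complex built from the segments of one small length $r$. We collapse
the free faces, which takes at most one step for each orbit of triangles. Inequality
(\ref{eq:count}) shows that, away from the axes of certain abelian subgroups, the remaining triangles
form a surface. This exhibits $G$ as an iterated HNN-extension of its subgroup of infinitesimal
elements. Two rank counts show that the descent to infinitesimal subgroups stops. Besides basic facts
on $\Lambda$-trees, we quote only standard results on graphs of groups and on curves and measured
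foliations on surfaces.

Several ideas are borrowed. The division into free, surface and axial parts is that of Makanin and
Rips. Our graph of segments is a continuous Rauzy graph, related to the narrowing of bands in
\cite{GLP}, and counting its branchings is modelled on the count of special factors of a word
\cite{Ca}. Killing infinitesimals and forming the incidence tree of a family of subtrees follow
\cite{G}. The chain of free factors in Proposition \ref{pr:free} is in the spirit of \cite{Sc}, and
reducing lengths modulo $2$ comes from \cite{GL}. The choice of a two-sided curve in Lemma
\ref{le:curve} is a variant of an argument in \cite[Section 5]{EGPS}.

\section{Length functions, actions, real trees}

Here we fix the notation and collect the consequences of freeness that we need.

\subsection{Free regular length functions}

For $l:G\to\Lambda$ put $c(g,h)=\frac12(l(g)+l(h)-l(g^{-1}h))$. The map $l$ is a \emph{length
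function} if $l(1)=0$, $l(g)=l(g^{-1})\geqslant0$, and $c(g,f)>c(g,h)$ implies $c(g,h)=c(f,h)$. It
is \emph{free} if $c$ takes values in $\Lambda$ and $l(g^2)>l(g)$ for $g\ne1$. Equivalently,
$l(g)=\dist(x,gx)$ for a free action without inversions on a $\Lambda$-tree $X$ with base point $x$.
We call the points of $Gx$ \emph{orbit points}. The function $l$ is \emph{regular} if the median of
any three orbit points is an orbit point. In this case, for all $g,h\in G$,
\begin{equation}\label{eq:reg}
l(gh)=l(g)+l(h)-2l(u)\quad\text{for some }u\in G.
\end{equation}
From now on $G$ and $l$ are as in Theorem \ref{th:main}. We replace $\Lambda$ by $\Lambda\otimes\Q$.
For $P\leqslant G$ let $\Lambda(P)$ be the subgroup generated by $l(P)$.

The following facts are standard \cite[Chapters 3 and 5]{Ch}. Every $g\neq1$ translates its axis by
some $\tau(g)>0$, and $\dist(y,gy)=\tau(g)+2\dist(y,p)$, where $p$ is the projection of $y$ to the
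axis. Two non-trivial elements $g,h$ commute if and only if they have the same axis, and they do so
as soon as their axes share a segment longer than $\tau(g)+\tau(h)$. Each $g\ne1$ lies in a unique
maximal abelian subgroup, which is the stabilizer of its axis and acts on it by translations.

The projection $p$ is the median of $g^{-1}y,y,gy$. So it is an orbit point whenever $y$ is.

A non-trivial abelian subgroup is \emph{cyclically reduced} if its axis contains $x$. On such a
subgroup $l=\tau$.

\begin{definition}
Let $P<P'\leqslant G$. The passage from $P$ to $P'$ is a \emph{free step} if $P'=P*\Z$. It is an
\emph{abelian step} if $P'$ is an HNN-extension of $P$ whose associated subgroups are cyclically
reduced maximal abelian subgroups of $P$.
\end{definition}

Since $\tau$ is invariant under conjugation, the associated isomorphism of an abelian step
preserves $l$.

\subsection{Abelian subgroups}

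\begin{lemma}\label{le:ab}
Abelian subgroups of $G$ are finitely generated. There is a finite-dimensional $\Q$-subspace of
$\Lambda$ which contains $\tau(A)$ for every non-cyclic abelian $A\leqslant G$.
\end{lemma}

\begin{proof}
Take a finite presentation with relators of length at most three. Let $\Lambda_0$ be generated by
the halves of the lengths of the generators. Each relator then spans a tripod in $X$ whose legs have
lengths in $\Lambda_0$.

Let $A$ be non-cyclic abelian. Identify its axis with a convex subset of $\Lambda$, so that $a\in A$
acts by adding $\lambda(a)=\pm\tau(a)$. Then $A$ acts freely on
$\Omega=\Lambda\times(\Lambda/\Lambda_0)$, by adding $\lambda(a)$ to both coordinates. Let $[y,z]$ be
a segment with length in $\Lambda_0$. If it runs along the axis from $p$ to $q>p$, put
$$D(y,z)=-D(z,y)=(q,\theta)-(p,\theta)\in\Z[\Omega],\qquad \theta=p-\dist(y,p)+\Lambda_0 .$$
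If it meets the axis in at most one point, put $D(y,z)=0$. The function $D$ is $A$-equivariant, and
additive under subdivision into segments with lengths in $\Lambda_0$. So it sums to zero around each
relator, and its sum $D_a$ along a path from $1$ to $a$ in the Cayley graph depends only on $a$. From
$D_{ab}=D_a+aD_b$ we get
$$(b-1)D_a=(a-1)D_b\qquad(a,b\in A).$$

Fix $a\ne1$. The image of $D_a$ in $\Z[\Omega/\langle a\rangle]$ is invariant under the infinite
group $A/\langle a\rangle$, which acts freely, so this image is zero. Thus $D_a=(a-1)\mu$ for some
$\mu\in\Z[\Omega]$. Since $a-1$ is injective, $D_b=(b-1)\mu$ for all $b\in A$.

Forgetting the second coordinate sends $D_a$ to $(a-1)p_0$, where $p_0$ is the projection of $x$ to
the axis. Hence the coefficients of $\mu$ add up to $1$. Forgetting the first coordinate sends every
$D_b$ to $0$, and therefore sends $\mu$ to a non-zero $A$-invariant element of
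$\Z[\Lambda/\Lambda_0]$. So $\lambda(A)\cong A$ has finite image in $\Lambda/\Lambda_0$. Both claims
follow, the subspace being $\Q\Lambda_0$.
\end{proof}

\subsection{The real tree}\label{se:real}

Suppose $G\ne1$. The convex subgroup $C^+$ generated by the length of a longest generator contains
$l(G)$. It has a largest proper convex subgroup $C$, and $C^+/C$ embeds in $\R$. Put
$$H=\{g\in G\mid l(g)\in C\}.$$
This is a proper subgroup on which $l$ is regular. Reducing $l$ modulo $C$ gives an action of $G$ on
an $\R$-tree $T$, spanned by the orbit $V$ of a point $o$ with stabilizer $H$. We call the points of
$V$ \emph{vertices}. The median of three vertices is a vertex, so all branch points of $T$ are
vertices. Translation length in $T$ is denoted by $\|g\|$.

For a maximal abelian subgroup $A$, let $L_A\subset T$ be the convex hull of the images of the orbit
points on the axis of $A$.

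\begin{lemma}\label{le:lines}
\begin{enumerate}
\item[(a)] $L_A$ is a closed linear subtree on which $A$ acts by translations. It is the axis or the
fixed set of each non-trivial $a\in A$.
\item[(b)] Every vertex of $L_A$ is the image of an orbit point on the axis of $A$. In particular,
if $o\in L_A$, then an $H$-conjugate of $A$ is cyclically reduced.
\item[(c)] If $L_A\cap L_{A'}$ contains a segment longer than $\|a\|+\|a'\|$ for some non-trivial
$a\in A$, $a'\in A'$, then $A=A'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ be an orbit point, and let the orbit point $p$ be its projection to the axis. Then
$\dist(y,q)=\dist(y,p)+\dist(p,q)$ for $q$ on the axis, and $\dist(y,ay)=\tau(a)+2\dist(y,p)$.
Modulo $C$, this says that the image of $p$ is the projection of the image of $y$ both to $L_A$ and
to the axis or fixed set of $a$. As $V$ spans $T$, (a) and (b) follow. The segment in (c) lies in the
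images of two segments of $X$, one on each axis. Their overlap is longer than $\tau(a)+\tau(a')$,
because this is true modulo $C$.
\end{proof}

We call $L_A$ a \emph{special line} if it is not a point and $\inf\{\|a\|\mid 1\ne a\in A\}=0$. (It
may be bounded.) A non-degenerate segment, or a direction at a point, is \emph{special} if it lies
along a special line. By Lemma \ref{le:lines}, distinct special lines share at most one point, and
the stabilizer of a special line $L_A$ is $A$. No element $g$ reverses a non-degenerate segment,
since $g$ and $g^2$ have the same fixed set. Non-special segments and directions have trivial
stabilizers.

\begin{lemma}\label{le:finite}
For segments $e,e'$ of $T$ and $\rho>0$, there are only finitely many $g\in G$ such that $e\cap ge'$
is non-special and has length at least $\rho$.
\end{lemma}

\begin{proof}
Suppose $g_1,g_2,\ldots$ are distinct such elements, and put $u_n=e\cap g_ne'$. Pass to a
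subsequence along which $u_n\subset e$ and $g_n^{-1}u_n\subset e'$ converge as oriented segments. For
large $n\ne m$, the element $g_ng_m^{-1}$ shifts the middle third of $\lim u_n$ along $e$ by an
amount tending to $0$. By Lemma \ref{le:lines} all these elements lie in one maximal abelian subgroup,
whose line $L$ is special and contains that middle third. The line $L'=g_n^{-1}L$ does not depend
on $n$.

As $u_n$ is not special, it contains a direction $d_n$ leaving $L$. At most two directions in $e$
leave $L$, and at most two in $e'$ leave $L'$. So $d_n=d_m$ and $g_n^{-1}d_n=g_m^{-1}d_m$ for some
$n\ne m$. Then $g_ng_m^{-1}$ fixes a direction leaving $L$, contrary to Lemma \ref{le:lines}(a).
\end{proof}

\section{Systems of turns}

This section contains the counting argument which replaces the elimination process.

\subsection{The notion of a closed system}

A \emph{turn} is an unordered pair $t=\{d,d'\}$ of distinct directions at a vertex, its
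\emph{centre}. It is \emph{special} if $d$ and $d'$ lie along the same special line. Represent the
directions at vertices by segments, equivariantly and once and for all, using special segments for
special directions.

We always work with finitely many orbits of directions, and at a \emph{scale} $r>0$ smaller than the
lengths of their segments. Let $J_d$ be the initial part of length $r$ of the segment representing
$d$, and let $J_t=J_d\cup J_{d'}$. A \emph{window} is a segment of $T$ of length $r$. A window in
$J_t$ contains the centre of $t$. For segments of a given length, ``almost all'' means all but
countably many.

\begin{definition}
A \emph{system} is a union $\cT$ of finitely many orbits of non-special turns. Let $\deg d$ be the
number of $t\in\cT$ containing the direction $d$, and let $m(w)$ be the number of $t\in\cT$ with
$w\subset J_t$. The system is \emph{closed at scale $r$} if
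\begin{enumerate}
\item[(C1)] $\deg d\ne1$ for every non-special direction $d$,
\item[(C2)] $m(w)\ne1$ for almost all windows $w$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{pr:closed}
Let $\cT$ be closed at scale $r$, and let $t\in\cT$.
\begin{enumerate}
\item[(a)] $J_t$ contains no special segment.
\item[(b)] For $\rho<r$, almost every segment $u\subset J_t$ of length $\rho$ lies in $J_{t'}$ for
at least two turns $t'\in\cT$ centred in $u$. In particular, $\cT$ is closed at all smaller scales.
\item[(c)] $\deg d=2$ for $d\in t$, and $m(w)=2$ for almost all windows $w\subset J_t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n(u)$ be the number of $t\in\cT$ such that $u\subset J_t$ and the centre of $t$ is interior to
$u$. We first observe:
\begin{enumerate}
\item[$(*)$] for every $\delta>0$ there is $\varepsilon>0$ such that $n(u)\leqslant1$ whenever $u$
follows a special line for length at least $\delta$, leaves it at a point $z$, and ends within
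$\varepsilon$ of $z$.
\end{enumerate}
Indeed, a turn counted by $n(u)$ is not special, so it is not centred before $z$. Up to translation,
the $J_t$ have only finitely many maximal special subsegments of length at least $\delta$. So for
small $\varepsilon$ the turn is not centred after $z$ either. Thus it is the turn of $u$ at $z$.

If some $t\in\cT$ contained a special direction $d$, then by $(*)$ the windows of $J_t$ close to
$J_d$ would violate (C2). So all directions occurring in $\cT$ are non-special and have degree at
least $2$.

Now let $u$ be an oriented non-special segment of length $\rho<r$ lying in some $J_t$. By Lemma
\ref{le:finite} it lies in only finitely many. Discarding countably many $u$, we assume that no end
of $u$ is a vertex or an end of a $J_t$, and that no window beginning with $u$ is an exception to
(C2). Let $W$ be the set of windows which begin with $u$ and lie in some $J_t$. Let $D$ be the set of
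directions $d$ occurring in $\cT$ such that $u\subset J_d$ and $u$ points towards the vertex of $d$.

A segment $J_t\supset u$ contains exactly one window of $W$ if its centre is in $u$ or ahead of $u$,
and none if its centre is behind $u$. Therefore
$$\sum_{w\in W}m(w)=n(u)+\sum_{d\in D}\deg d .$$

The set $W$ is not empty. To see this, take $J_t\supset u$ with centre $p$ as far forward as
possible, and suppose $p$ is behind $u$. Consider windows of $J_t$ which contain $u$ and begin just
behind $p$. By (C2), almost all of them lie in a second segment $J_{t'}$. The centre of $t'$ is not
$p$, and there are only finitely many candidates for $t'$. So if the window begins close enough to
$p$, this centre is ahead of $p$, a contradiction.

The union of the windows in $W$ is a finite rooted tree with $|W|$ leaves. Distinct $d\in D$ have
distinct vertices, and at the vertex of $d$ this tree has at least $\deg d$ outgoing branches. Hence
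$|W|\geqslant1+\sum_{d\in D}(\deg d-1)$. Combining the two counts, we get
\begin{equation}\label{eq:count}
n(u)\ \geqslant\ 2+\sum_{w\in W}\bigl(m(w)-2\bigr)+\sum_{d\in D}\bigl(\deg d-2\bigr).
\end{equation}
All summands are non-negative, so $n(u)\geqslant2$. If $J_t$ contained a special segment, it would
leave the corresponding line somewhere, and this would contradict $(*)$. This proves (a) and (b).

Modulo $G$, the oriented segments of length $\rho$ in the $J_t$ form a finite graph, by (a) and Lemma
\ref{le:finite}. It carries the length measure given by sliding a segment. Integrate
(\ref{eq:count}) over this graph. If $\cT$ has $k$ orbits, we obtain
$$2k\rho\ \geqslant\ \int\bigl(m(w)-2\bigr)\,dw+(r-\rho)\sum_d(\deg d-2).$$
Here $w$ runs over the orbits of oriented windows in the $J_t$, and $d$ over the orbits of directions
occurring in $\cT$. Letting $\rho\to0$ proves (c).
\end{proof}

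We call a system \emph{closed} if it is closed at some scale. By (b), a finite union of closed
systems is closed.

\subsection{From segments and turns to a $2$-complex}\label{se:complex}

Let $\cE$ be a union of finitely many orbits of non-degenerate segments between vertices. Let $\cT$
be a union of finitely many orbits of turns, special or not. Choose $r$ so small that each segment of
$\cE$ begins and ends with segments of the form $J_d$.

The windows in a given segment form an interval. Take these intervals for all segments of $\cE$ and
all $J_t$, $t\in\cT$, and glue them along common windows. For each special line, identify all its
windows to one point. The result $R$ is a graph, because each of our segments contains windows of
only finitely many special lines and, by Lemma \ref{le:finite}, shares non-special windows with only
finitely many of the others.

We form a $G$-complex $Z$ from the disjoint union of $R$ and $V$ by attaching the following cells.
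\begin{itemize}
\item For each direction $d$ occurring in $\cT$ or at an end of a segment of $\cE$, an edge from the
vertex of $d$ to the point $J_d$ of $R$.
\item For each $t=\{d,d'\}\in\cT$, a triangle $\Delta_t$. Its apex is the centre of $t$, two of its
sides are the edges of $d$ and $d'$, and its base is the path of windows in $J_t$.
\end{itemize}
The cells which come from non-special windows, directions and turns have trivial stabilizers.

A segment $[p,q]\in\cE$ gives a path $\omega(p,q)$ in $Z$: go from $p$ to the first window of
$[p,q]$, slide it to the other end, and go to $q$. Let $\omega(p,p)$ be constant. Suppose
$[p,q]\in\cE$ is cut at a vertex $v$ into two segments of $\cE$, and its turn $t$ at $v$ is in $\cT$.
Then $\omega(p,q)$ is homotopic to $\omega(p,v)\omega(v,q)$ across $\Delta_t$.

Consequently, \emph{any finitely many closed polygons with corners in $V$ give null-homotopic loops
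in $Z$, once $\cE$ and $\cT$ are large enough}. It suffices to cut the polygons into triangles, and
to cut the sides of each triangle at its median.

\subsection{The free factor}

A segment $[p,q]$ between vertices is a \emph{bond} if it is degenerate, or special, or contained in
$J_t\cap J_{t'}$, where $t$ and $t'$ are centred at $p$ and $q$ and belong to a system which is closed
at the scale in question. In the last case Proposition \ref{pr:closed}(b) shows that, at all small
scales, $\omega(p,q)$ lies in the triangles of that system. Put
$$K=\langle\, g\in G\mid [o,go]\text{ is a bond}\,\rangle\ \geqslant H .$$

\begin{proposition}\label{pr:free}
$G=K*F$, where $F$ is free. In particular, $K$ and $F$ are finitely generated.
\end{proposition}

\begin{proof}
Fix a finite presentation of $G$, with generators $g_i$, and a finite set $\Phi\subset K$. Each
relator traces a closed polygon in $V$. So does each $\phi\in\Phi$: go from $o$ to $\phi o$ along a
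word in the $g_i$, and return along bonds. Build $Z$ so that it contains the paths $\omega(o,g_io)$
and all these polygons are null-homotopic. Include in $\cT$ a closed system $\cT_0$ which accounts
for the non-special bonds used, and take $r$ small.

Suppose a non-special triangle has a free face, that is, a non-special edge lying in no other
triangle. Collapse its orbit equivariantly through that face, and repeat as long as possible. Each
step removes an orbit of triangles, so we soon stop. The remaining non-special turns satisfy (C1) and
(C2). They include $\cT_0$, since each edge of a triangle of $\cT_0$ lies in another one.

Let $N$ consist of $V$, the remaining triangles, the points of special lines and the edges of special
directions. By Proposition \ref{pr:closed}(a), the remaining non-special triangles meet the special
cells only in $V$. If two of them meet in $R$, their apices are joined by a bond. So there is an
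equivariant map $N\to G/K$ which sends $o$ to $K$ and is constant on components. (The point of a
special line goes to the same coset as the vertices on that line.) Crush $N$ by this map. We get a
connected $G$-graph $\Gamma$ on which $G$ acts freely outside the orbit $G/K$, and an equivariant map
$Z\to\Gamma$ which is constant on the paths of the bonds used.

Let $\widehat G$ be the group of all lifts of elements of $G$ to the universal cover
$\widetilde\Gamma$, with projection $\pi:\widehat G\to G$. By Bass--Serre theory
$\widehat G=K*F_0$, where $F_0$ is free, $K$ is the stabilizer of a lift $\tilde o$ of the base
point, and $\pi$ is the identity on $K$. The paths $\omega(o,g_io)$ determine lifts of the $g_i$.
Since our polygons are null-homotopic, these lifts define a homomorphism
$$\sigma:G\to K*F_0,\qquad \pi\sigma=\mathrm{id},\qquad \sigma(\phi)=\phi\quad(\phi\in\Phi).$$

By Kurosh's theorem, $K_\Phi=\sigma^{-1}(K)$ is a free factor of $G$, and clearly
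$\Phi\subset K_\Phi\leqslant K$. If $K_\Phi\ne K$, repeat the construction with generators of
$K_\Phi$ and one further element of $K$. The new free factor has $K_\Phi$ as a proper free factor, so
it has larger rank by Grushko's theorem. Ranks of free factors of $G$ are bounded, so eventually
$K_\Phi=K$. Then $\sigma$ is the identity on $K$.

Let $G$ act on $\widetilde\Gamma$ through this $\sigma$. Edge stabilizers are trivial, and $\tilde o$
has stabilizer $K$. Suppose $g\ne1$ fixes a vertex. That vertex is $h\tilde o$ for some
$h\in\widehat G$. Applying $\sigma\pi$ to $\sigma(g)\in hKh^{-1}$ shows that $g$ also fixes
$\sigma\pi(h)\tilde o$, so these two vertices coincide. Thus only the $G$-orbit of $\tilde o$ has
non-trivial stabilizers, and $G=K*F$.
\end{proof}

\section{Surfaces and HNN-extensions}

In this section we recognize closed systems as surfaces, and then build $K$ from $H$.

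\subsection{The surface of a closed system}

Let $\cT$ be closed at a scale $r$ which is not a distance between two vertices. Glue the triangles
$\Delta_t$, $t\in\cT$, along common windows and common direction edges, and call the result
$\widehat\Sigma$. By Proposition \ref{pr:closed}(c), every edge lies in exactly two triangles.

The graph of windows can branch only at a window $w$ with one end at a vertex $p$. The other end is
not a vertex, so $w$ slides away from $p$ along at most one edge $e_0$. If $w$ is not $J_d$ for a
direction $d$ of $\cT$, then just two triangles contain $w$, and they continue along a common edge.
If $w=J_d$, the two triangles containing $d$ leave $w$ along different edges $e_1,e_2$. Each of these
lies in a second triangle, which continues along $e_0$. So the link of $w$ is the circle
$d,e_1,e_0,e_2$. Thus $\widehat\Sigma$ is a surface away from the apices, which we call \emph{cone
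points}.

The link of a cone point is a component of the graph formed by the directions and turns of $\cT$ at
one vertex. It is either a cycle of length at least $3$, with trivial stabilizer, or a line, with
infinite cyclic stabilizer. Hence $\Sigma=\widehat\Sigma/G$ is a closed surface, possibly
disconnected. We call the images of cone points of the second kind \emph{punctures}.

Define $f:\widehat\Sigma\to T$ by mapping $\Delta_t$ affinely into $J_t$, the apex to the centre and
each window to its midpoint. The level sets of $f$ give a measured foliation of $\Sigma$. It is
regular at $w=J_d$, since $f$ moves towards $p$ along $d,e_1,e_2$ and away from $p$ along $e_0$. At a
cone point it has one prong for each turn of the link, and one sector between prongs for each
direction.

There is no \emph{saddle connection}, that is, no leaf arc with both ends at cone points. Indeed, the
germ of the $f$-image of a transversal is constant along such an arc. So its two ends would be
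different prongs belonging to the same turn.

A path made of transverse arcs and leaf arcs is \emph{quasi-transverse} if any two consecutive
transverse arcs lie in different sectors of the leaf joining them. (The sectors of a regular leaf are
its two sides.) Different sectors map to different directions in $T$. So $f$ maps a quasi-transverse
path monotonically onto a geodesic.

We use three classical facts on measured foliations of compact surfaces
\cite[Expos\'es 5 and 9]{FLP}.
\begin{enumerate}
\item[(F1)] If the boundary of a subsurface and the foliation along it are transverse to a common
line field, then the subsurface has Euler characteristic $\sum(1-k_p/2)$, where $k_p$ is the number
of prongs at an interior singular point $p$.
\item[(F2)] Every path is homotopic, relative to its ends, to a quasi-transverse one. Here punctures
are treated as boundary leaves: a path may touch them but is not moved across them.
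\item[(F3)] On a connected surface with no closed leaves and no saddle connections, every infinite
half-leaf is dense, and the first returns to a transverse arc form finitely many rectangles.
\end{enumerate}

\begin{lemma}\label{le:surface}
Let $S$ be a component of $\widehat\Sigma$. If $p\ne q$ are cone points of $S$, then $f(p)\ne f(q)$,
and $[f(p),f(q)]$ starts in a direction of the link of $p$. Moreover, $S$ is simply connected and
$\Sigma$ has no closed leaves.
\end{lemma}

\begin{proof}
Join two distinct cone points of the universal cover of $S$ by a quasi-transverse path. It contains
a transverse arc, as there are no saddle connections. This proves the first claim in the universal
cover. So the covering is injective on cone points, and hence trivial.

By (F1), a closed leaf of $\Sigma$ cannot lift to a closed leaf of $S$. So a lift would be preserved
by some $g\ne1$, and $g^2$ would fix a non-degenerate segment of some $J_t$. This contradicts
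Proposition \ref{pr:closed}(a).
\end{proof}

\subsection{Choosing a curve}

We shall cut each surface along one curve. Part (b) below is what makes the resulting HNN-extension
preserve $l$.

\begin{lemma}\label{le:curve}
Each component of $\Sigma$ contains a two-sided simple closed curve $\gamma$, avoiding the cone
points, with the following properties. Let $\tilde\gamma$ be a lift to $\widehat\Sigma$, and let
$a\in G$ be the corresponding element.
\begin{enumerate}
\item[(a)] $a$ is hyperbolic in $T$, and its axis is not special.
\item[(b)] On each side of $\tilde\gamma$ there is a cone point which maps to the axis of $a$ and can
be reached from $\tilde\gamma$ without crossing a lift of $\gamma$.
\item[(c)] $\gamma$ does not bound a M\"obius band without punctures.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a short transversal starting at a cone point, and follow a prong until it first meets it. Cut
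the transversal there and slide the new end back along the prong. We get a transverse arc $I$ with
both ends at cone points, which we draw horizontally. Call its first return rectangles \emph{bands}.
Their ends tile the top and the bottom of $I$. Each of the two sides of a band contains a cone point,
possibly at a corner. A band is a \emph{top}, \emph{bottom} or \emph{through} band according to where
its two ends lie. It is \emph{twisted} if its core, closed up along $I$, is one-sided.

We may assume that there is a through band. Otherwise, the leftmost top band and the leftmost bottom
band have different widths, as there are no saddle connections. Remove from $I$ the initial interval
occupied by the narrower one, and slide the new end of $I$ along the side of that band to its cone
point. The narrower band and a part of the wider one now form a through band.

\smallskip\noindent{\it The curve.}
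A set of bands with equally many ends on the top and on the bottom defines a simple multicurve: join
their cores across $I$, in order. If it is connected, it is two-sided exactly when the number of
twisted bands in the set is even.

Let $\alpha$ be a through band. If it is untwisted, let $\gamma$ be the curve of $\{\alpha\}$.
Suppose it is twisted. Since there are no closed leaves, the total width to the left of $\alpha$ is
different on the top and on the bottom. The top bands and the bottom bands have the same total width,
so one of the following holds.
\begin{itemize}
\item Some through band $\beta$ is to the left of $\alpha$ on just one side of $I$. Then $\{\beta\}$
and $\{\alpha,\beta\}$ both give connected curves.
\item Some top band $\beta$ and some bottom band $\beta'$ have different numbers of ends to the left
of $\alpha$. Then $\{\beta,\beta'\}$ and $\{\alpha,\beta,\beta'\}$ both give connected curves.
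\end{itemize}
In either case one of the two curves is two-sided, and we take it as $\gamma$.

\smallskip\noindent{\it The axis.}
The lift $\tilde\gamma$ runs through bands $B_n$, $n\in\Z$, with $B_{n+k}=aB_n$ and $k\leqslant3$. It
crosses a lift $I_n$ of $I$ between $B_n$ and $B_{n+1}$. Orient the $I_n$ and the cross-sections of
the bands from the left of $\tilde\gamma$ to its right, and write $f(B_n)=[v_n,w_n]$. Then
$[v_n,w_n]$ and $[v_{n+1},w_{n+1}]$ are positively oriented subsegments of $f(I_n)$.

Choose $y_n\in[v_n,w_n]$ with $y_{n+k}=ay_n$ so as to minimize $\sum_{n=1}^k\dist(y_n,y_{n+1})$.
Consider the path which follows the leaf of $y_n$ in $B_n$ and then moves along $I_n$ to the leaf of
$y_{n+1}$. It contains transverse arcs, since there are no closed leaves or saddle connections.

This path is quasi-transverse. Indeed, suppose two consecutive transverse arcs lie on the same side,
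say the right, of the leaf arc joining them. By minimality this leaf arc cannot be moved to the right.
So it contains the right side of a band, and passes through a cone point along two adjacent prongs.
The transverse arcs lie in the two sectors neighbouring the one between these prongs. These are
different, as cone points of $\widehat\Sigma$ have at least three prongs.

Thus $f$ maps the path onto a line $L$ translated by $a$. With Proposition \ref{pr:closed}(a), this
proves (a). The line $L$ meets every $[v_n,w_n]$. Suppose no $v_n$ lies on $L$. Then $v_n$ and
$v_{n+1}$ both precede $L\cap f(I_n)$ in $f(I_n)$, so they have the same projection to $L$. This holds
for all $n$, which contradicts $v_{n+k}=av_n$. So some $v_n$ lies on $L$, and likewise some $w_n$.
They are images of cone points on the sides of bands which $\gamma$ traverses only once. This
proves (b).

Finally, $\gamma$ can be drawn transverse to $I$ and to the cross-sections of the bands. A M\"obius
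band as in (c) would contain a cone point by (b), and so would have negative Euler characteristic
by (F1).
\end{proof}

\subsection{From $H$ to $G$}

\begin{proposition}\label{pr:level}
$G$ is obtained from $H$ by finitely many free and abelian steps. They can be chosen so that either
one of them is free, or $\Lambda(G)/\Lambda(H)$ is finitely generated.
\end{proposition}

\begin{proof}
By Proposition \ref{pr:free}, $G$ is obtained from $K$ by free steps, and $K$ is finitely generated.
So $K$ is generated using degenerate bonds, special bonds and the bonds of one closed system,
possibly empty. Form $\widehat\Sigma$ for this system at a small scale. Call the special lines and
the components of $\widehat\Sigma$ \emph{pieces}.

Consider the bipartite graph on $V$ and the set of pieces in which a special line is joined to each
vertex on it, and a component $S$ is joined to $f(p)$ for each cone point $p$ of $S$. Different edges
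at a vertex of $V$ use disjoint sets of directions of $T$. By Lemma \ref{le:surface}, reduced paths
in this graph therefore give geodesics in $T$, so it is a forest. The stabilizer of the component
$\Theta$ containing $o$ is $K$. Every piece has at least two neighbours, so $\Theta$ is spanned by
$Ko$, and $\Theta/K$ is finite.

Thus $K$ is the fundamental group of a finite graph of groups, in which every edge joins a central
vertex with group $H$ to a piece. Starting from $H$, we add the pieces one at a time. Let $P$ be the
group built so far. Its Bass--Serre tree is a subtree of $\Theta$, and
\begin{enumerate}
\item[$(**)$] an element of $P$ which fixes a piece outside this subtree also fixes the path from
that piece to the subtree.
\end{enumerate}

\noindent{\it Special lines.}
Translate the line $L=L_A$ so that $A$ is cyclically reduced. Every vertex of $L$ has the same
stabilizer $A_0=A\cap H$ in $A$. Let $o,s_1o,\ldots,s_mo$ represent the $A$-orbits of these vertices.
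By Lemma \ref{le:lines}(b) we may take $s_jx$ on the axis of $A$.

First attach $L$ with vertex group $A_0$ by its edge at $o$, which does not change $P$. Then add the
other edges in turn. The $j$-th gives an HNN-extension with stable letter $s_j$ and associated
subgroups $A_0$ and $s_j^{-1}A_0s_j$. If $A_0=1$, this is a free step. Otherwise both subgroups are
cyclically reduced, and their centralizers in $G$ are the stabilizers of $L$ and $s_j^{-1}L$. In the
current group the stabilizer of $L$ is the vertex group $A_0$, and that of $s_j^{-1}L$ is
$s_j^{-1}A_0s_j$ by $(**)$. So this is an abelian step.

By Lemma \ref{le:ab}, $A=A_0\times\Z^k$. Enlarge the vertex group at $L$ by one factor $\Z$ at a
time. Each enlargement is an HNN-extension along the identity map of the current vertex group. That
group is either trivial, or cyclically reduced and maximal abelian in the current group. So these are
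free or abelian steps too.

\smallskip\noindent{\it Surfaces.}
Let $S$ be a component of $\widehat\Sigma$, with image $\Sigma_S$ in $\Sigma$. By Lemma
\ref{le:surface}, its stabilizer is the fundamental group of $\Sigma_S$ minus the punctures. Remove
small discs around all cone points of $\Sigma_S$, and attach the boundary circles to a $K(P,1)$ along
loops representing generators of the edge groups. (The loop is constant if the cone point is not a
puncture.) The resulting space $Y$ has as fundamental group the result of adding $S$ to $P$.

Cut $Y$ along the curve $\gamma$ of Lemma \ref{le:curve}. By part (b) of that lemma, the result $Y'$
is connected. Each component of the cut surface has an unattached boundary circle, so it deformation
retracts onto the union of its attached circles and a graph. Hence $\pi_1Y'=P*F'$, with $F'$ free of
finite rank. The group $\pi_1Y$ is an HNN-extension of $P*F'$ which identifies the elements
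$a_1,a_2$ represented by the two copies of $\gamma$.

Join these copies to the base point through the two cone points of Lemma \ref{le:curve}(b). Then the
axes of $a_1$ and $a_2$ in $T$ contain $o$. By Lemma \ref{le:lines}(b), after conjugating by elements
of $H$ we may assume that $\langle a_1\rangle$ and $\langle a_2\rangle$ are cyclically reduced.

Both are conjugate in $K$ to $\langle a\rangle$, which we claim is maximal abelian in $K$. The
centralizer of $a$ is cyclic, because its axis is not special. Since $a$ fixes no point of $V$, its
only fixed point in $\Theta$ is $S$, so its centralizer in $K$ stabilizes $S$. A two-sided simple
closed curve which represents a non-trivial proper power in a surface group bounds a M\"obius band
\cite{E}. So the claim follows from Lemma \ref{le:curve}(c).

Thus adding $S$ amounts to free steps followed by one abelian step. There is at least one free step,
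since $a_1\notin P$ by $(**)$.

\smallskip\noindent{\it Lengths.}
Suppose no free step has occurred. Then $G=K$ and all pieces are special lines, so every segment
between vertices is a concatenation of special bonds. In (\ref{eq:reg}) we have $u\in H$ whenever
there is no cancellation in $T$. Hence the class of $l(g^{-1}h)$ modulo $\Lambda(H)$ depends only on
the segment $[go,ho]$, and is additive under subdivision at vertices. So $\Lambda(G)/\Lambda(H)$ is
generated by the classes of $\tau(A)$ and of the $l(s_j)$, for the finitely many lines above. It is
finitely generated by Lemma \ref{le:ab}.
\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:Rn}}

If a finitely presented group splits as a finite graph of groups with finitely presented edge groups,
then the vertex groups are finitely presented (see \cite{HW}). So $H$ is finitely presented, by
Proposition \ref{pr:level} and Lemma \ref{le:ab}. Since $l$ is regular on $H$, we can repeat the
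construction as long as the group is non-trivial. We get
$$G=H_0>H_1>H_2>\cdots,\qquad H_i=\{g\in G\mid l(g)\in C_i\},$$
where $\Lambda=C_0>C_1>\cdots$ are convex subgroups, and Proposition \ref{pr:level} applies to each
pair $H_i>H_{i+1}$.

\begin{lemma}\label{le:stop}
$H_m=1$ for some $m$.
\end{lemma}

\begin{proof}
Suppose the sequence is infinite, and put $H_\infty=\bigcap H_i$. The $C_i$ are $\Q$-subspaces, so
their intersections with the subspace of Lemma \ref{le:ab} stabilize. Hence, for large $i$, every
cyclically reduced abelian subgroup of $H_i$ is cyclic or lies in $H_\infty$.

Let $b(P)$ be the dimension of the space of homomorphisms $P\to\Q$ vanishing on $H_\infty$. A free
step raises $b$ by one. For large $i$, an abelian step between $H_{i+1}$ and $H_i$ adds one generator
and at most one linear condition, so it does not lower $b$. As $b(H_i)$ is finite, there is $j$ such
that no free steps occur below $H_j$.

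By Proposition \ref{pr:level}, the abelian group $Q_k=\Lambda(H_j)/\Lambda(H_{j+k})$ is then finitely
generated for every $k$. Its rank is at least $k$, since it contains the classes of lengths from each
of the sets $C_i\setminus C_{i+1}$, $j\leqslant i<j+k$. On the other hand, by (\ref{eq:reg}), $l$
induces a homomorphism from $H_j$ onto $Q_k/2Q_k$. So $H_j$ needs at least $k$ generators for every
$k$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{pr:level} and Lemma \ref{le:stop}, $G$ is obtained from the trivial group by
finitely many free and abelian steps. A non-trivial maximal abelian subgroup of $P$ remains maximal
abelian in $P*\Z$, so we may perform all the free steps first. They produce $G_1$, and the abelian
steps produce $G_2,\ldots,G_n$. The associated isomorphisms preserve $l$, and the associated
subgroups are finitely generated by Lemma \ref{le:ab}.
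\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Rn}]
For $i<m$, Section \ref{se:real} gives an order-preserving homomorphism to $\R$, with kernel
$C_{i+1}$, on the convex subgroup generated by $l(H_i)$. Extend it to a homomorphism
$\eta_i:\Lambda\to\R$, and put $\eta=(\eta_0,\ldots,\eta_{m-1})$. If $g\in H_i\setminus H_{i+1}$,
then the first non-zero coordinate of $\eta(l(g))$ is $\eta_i(l(g))>0$. So $\eta$ is
lexicographically positive on the lengths of non-trivial elements.

By regularity, $|c(g,f)-c(g,h)|$ and $l(g^2)-l(g)=\tau(g)$ are distances between orbit points, that
is, lengths of elements. Hence $\eta$ preserves all the comparisons in the axioms, and $\eta\circ l$
is a free length function. It is regular, because being a median is expressed by linear equations
between lengths.
\end{proof}

\end{document}
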